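\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\sqrt{\mathcal L}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Critical oscillating multipliers on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any stratified group, we show that the class of oscillating spectral multipliers of a given order is bounded from $H^1$ to $L^1$ if and only if a single-scale $L^1$ estimate of the same order holds. We also extend the sharp $L^p$ theorem of Bramati, Ciatti, Green and Wright from groups of Heisenberg type to all sublaplacians on a large class of two-step groups. Under a simple condition on the bracket we obtain the sharp weak type $(1,1)$ and $H^p$ bounds as well. On the free group $N_{3,2}$ the $L^p$ endpoint holds but the $H^1$ endpoint fails.
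\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a stratified Lie group of topological dimension $d$ and homogeneous dimension $Q$. A basis $X_1,\dots,X_{d_1}$ of the first layer $\g_1$ of its Lie algebra determines a sublaplacian $\cL=-\sum X_j^2$. We study the operators $m(\sL)$ for a class of multipliers modelled on
\[
m_{\theta,\beta}(\lambda)=e^{i\lambda^\theta}\lambda^{-\theta\beta/2}\chi_\infty(\lambda),\qquad \theta>0,\ \beta\ge0,
\]
where $\chi_\infty$ is smooth, vanishes for $\lambda\le1$ and equals $1$ for large $\lambda$.

Bramati, Ciatti, Green and Wright \cite{BCGW} considered the standard sublaplacian on a group of Heisenberg type. For $\theta\ne1$ and $1<p<\infty$ they proved $L^p$ boundedness in the closed range $\beta/2\ge d|1/p-1/2|$. Their proof depends on the description of the wave kernel by M\"uller and Seeger \cite{MSe}, which is special to these groups. It passes through an auxiliary isotropic Hardy space, and leaves open the estimate on the usual Hardy space $H^1(G)$.

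For a two-step group with layers $\g_1,\g_2$ of dimensions $d_1,d_2$, define $J_\mu$ by $\langle J_\mu x,x'\rangle=\mu([x,x'])$ for $\mu\in\g_2^*$. We call $G$ \emph{admissible} if it is a direct product of two-step groups, each of one of the following types:
\begin{enumerate}
\item[(I)] the rank of $J_\mu$ is the same for all $\mu\neq0$;
\item[(II)] $d_2=2$;
\item[(III)] the rank of $J_\mu$ is at least $2d_2$ for all $\mu\ne0$.
\end{enumerate}
An abelian factor can be absorbed into any other factor. Type (I) contains the M\'etivier groups (in particular those of Heisenberg type), the Heisenberg--Reiter groups and the free two-step group $N_{3,2}$. Type (III) contains the generic group with $d_1\ge3d_2$. Every two-step group with $d\le6$ is admissible. For $p\le1$ we also need the condition
\begin{equation}\label{onto}
[x,\g_1]=\g_2\quad\text{for some }x\in\g_1,
\end{equation}
which says that $J_\mu x\ne0$ for all $\mu\ne0$. It holds for M\'etivier and Heisenberg--Reiter groups, and for types (II) and (III) by a dimension count. It is preserved by products.

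\begin{theorem}\label{main}
Let $\cL$ be any sublaplacian on an admissible group, and let $\theta>0$, $\theta\ne1$.
\begin{enumerate}
\item[(i)] For $1<p<\infty$, $m_{\theta,\beta}(\sL)$ is bounded on $L^p(G)$ if and only if $\beta/2\ge d|1/p-1/2|$.
\item[(ii)] If \eqref{onto} holds, it is of weak type $(1,1)$ if and only if $\beta\ge d$.
\item[(iii)] If \eqref{onto} holds and $0<p\le1$, it is bounded from $H^p(G)$ to $L^p(G)$ if and only if $\beta/2\ge d/2+Q(1/p-1)$.
\end{enumerate}
\end{theorem}

The endpoints in (ii) and (iii) appear to be new even on the Heisenberg group. Condition \eqref{onto} cannot be dropped from (iii).

\begin{theorem}\label{counter}
On $N_{3,2}$, where $d=6$, the operator $m_{\theta,6}(\sL)$ is not bounded from $H^1$ to $L^1$ for any $\theta>0$ with $\theta\neq1,2$.
\end{theorem}

These results are tied to a criterion valid in every step. Consider the single-scale estimate
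\begin{equation}\tag{$S_\sigma$}
\|H(\sL)\|_{1\to1}\le C\|H\|_{B^\sigma_{\infty,1}}\qquad\text{whenever }\operatorname{supp}H\subset[1/2,2].
\end{equation}

\begin{theorem}\label{general}
Let $G$ be any stratified group and suppose that $(S_\sigma)$ holds, where $\sigma\geq 1/2$. Then for every $\theta>0$, $m_{\theta,2\sigma}(\sL)$ is bounded from $H^1(G)$ to $L^1(G)$, and $m_{\theta,\beta}(\sL)$ is bounded on $L^p(G)$ when $1<p<\infty$ and $\beta/2\ge2\sigma|1/p-1/2|$.
\end{theorem}

In Section \ref{framework} we state the positive results for the whole multiplier class of \cite{BCGW}. For that class $(S_\sigma)$ is also necessary for the $H^1$ bound.

The Euclidean theory is due to Fefferman \cite{F}, Fefferman and Stein \cite{FeS} and Miyachi \cite{Mi}, among others. On general stratified groups, endpoint bounds with $Q$ in place of $d$ were obtained by Ciatti and Wright \cite{CW}; see also \cite{BHH}. They correspond to $(S_{Q/2})$, which always holds. Bounds in the open range $\beta/2>d|1/p-1/2|$ follow whenever the Mihlin--H\"ormander threshold is $d/2$. This is known for many admissible groups \cite{He,MSt,MM1,Ma,MM2}. For M\'etivier groups and their products it also follows from the wave estimates of Martini and M\"uller \cite{MM4,MM5}, which are sharp up to the endpoint. Lower bounds involving $d$ were proved in \cite{MM3,MMN}.

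Yang \cite{Y} has recently found two-step groups whose threshold exceeds $d/2$, so Theorem \ref{twostep} below cannot hold on all two-step groups. That theorem allows $\theta=1$, and on $N_{3,2}$ it is then sharp by \cite{MM6}. We claim no novelty for this special case: see the preprints \cite{WYZ,MZ}, which we know only through the accounts in \cite{MM6,Y}.

We use no parametrix for the wave equation. The main point is that $(S_\sigma)$ improves by a power of $M$ when the operator acts on a function spread over a ball of radius $M$. This follows from dilation invariance and finite propagation speed alone, and it allows us to sum the dyadic pieces. Gains of this kind have been used for the same purpose in Euclidean problems; see \cite{PRS}. We do not know whether, for a fixed $p>1$ and an arbitrary stratified group, a single-scale $L^p$ estimate implies the corresponding endpoint bound.

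\subsection*{Notation}
The constants implied by $\lesssim$ and $\sim$ may depend on $G$, $\cL$, the exponents and the fixed cut-offs. The letters $\epsilon$ and $N$ denote a small and a large positive number, which may change from line to line.

\subsection*{Outline of paper}
Section \ref{prelim} collects standard facts and Section \ref{framework} states the general theorems. The criterion for arbitrary groups is proved in Section \ref{criterion}. Admissible groups are treated in Sections \ref{central} and \ref{final}. The lower bounds are in Section \ref{lower}.

\section{Stratified groups: kernels and Hardy spaces}\label{prelim}

Let $\delta_r$ be the automorphic dilations, $|g|$ the Carnot--Carath\'eodory norm, and $B_r=\{|g|\le r\}$. We write $H(\sL)f=f*K_H$. Replacing $H$ by $H(t\,\cdot)$ replaces $K_H$ by an $L^1$-normalised dilate. By Hulanicki's theorem \cite{Hu}, $H\mapsto K_H$ maps even Schwartz functions continuously into $\mathcal S(G)$.

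Fix real cut-offs $\phi,\chi,\tilde\chi\in C_c^\infty(0,\infty)$ such that $\operatorname{supp}\phi\subset[1/2,2]$, $\sum_j\phi(2^{-j}\cdot)=1$, $\chi=1$ on $[1/2,2]$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. For $R\ge1$ let $\cE_R$ be the space of bounded even functions on $\R$ with Fourier transform supported in $[-R,R]$. For $F\in\cE_R$, $\sigma,r>0$ and $1\le q\le \tilde q\le\infty$, Bernstein's inequalities give
\[
\|F\|_{\tilde q}\lesssim R^{1/q-1/\tilde q}\|F\|_q,\qquad \|F\chi\|_{B^\sigma_{q,r}}\lesssim R^\sigma\|F\|_{\tilde q}.
\]
If $H$ is supported in $[1/2,2]$, a Littlewood--Paley decomposition of its even extension gives $H=\sum_{k\ge0}F_k\chi$ with $F_k\in\cE_{2^k}$. Hence $(S_\sigma)$ is equivalent to
\begin{equation}\label{S}
\|K_{F\chi}\|_1\lesssim R^\sigma\|F\|_\infty\qquad(F\in\cE_R,\ R\ge1).
\end{equation}

By finite propagation speed \cite{Me}, $F(\sL)$ enlarges supports by at most $R$ when $F\in\cE_R$. Since $K_{F\chi}=F(\sL)K_\chi$, we get
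$\|K_{F\chi}\|_{L^2(|g|>\rho)}\le\|F\|_\infty\|K_\chi\|_{L^2(|g|\ge\rho/2)}$ for $\rho\ge2R$. Therefore
\begin{equation}\label{tail}
\big\||g|^NK_{F\chi}\big\|_{L^r(|g|>2R)}\lesssim_N\|F\|_\infty,\qquad r=1,2.
\end{equation}

For $0<p\le1$, an atom of the Hardy space $H^p(G)$ of \cite{FS} is a function $a$ supported in a ball $B$, with $\|a\|_2\le|B|^{1/2-1/p}$ and with vanishing moments up to an order which may be taken as large as we like. An $L^2$-bounded convolution operator is bounded from $H^p$ to $L^p$ if it is uniformly bounded on atoms. If $H\in C_c^\infty(0,\infty)$, then $K_H\in H^p$. For large $N$, H\"older's inequality gives
\begin{equation}\label{holder}
\|f\|_p\lesssim\rho^{Q(1/p-1)}\|(1+|g|/\rho)^Nf\|_1\qquad(\rho>0).
\end{equation}

On a two-step group we use coordinates $(x,u)\in\g_1\times\g_2$, with product $(x+x',u+u'+\frac12[x,x'])$. Put $f^\mu(x)=\int f(x,u)e^{-i\mu\cdot u}du$, and define $\psi(U)$ by $(\psi(U)f)^\mu=\psi(\mu)f^\mu$. Then $(f*k)^\mu=f^\mu\times_\mu k^\mu$, where
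\[
f_1\times_\mu f_2(x)=\int f_1(y)f_2(x-y)e^{-\frac i2\langle J_\mu y,x\rangle}dy.
\]

\section{The general class of multipliers}\label{framework}

Let $\theta,\beta\ge0$ and $s>1/2$. Put $m^j(\lambda)=m(2^j\lambda)\phi(\lambda)$ and $R_j=\max(1,2^{j\theta})$. The class $\cM_{\theta,\beta,s}$ of \cite{CW,BCGW} is the Banach space with norm
\[
\sup_{j\in\mathbb Z}R_j^{\beta/2}\big(\|m^j\|_\infty+R_j^{-s}\|m^j\|_{L^2_s}\big).
\]
It decreases as $\beta$ increases, and it contains $m_{\theta,\beta}$ for every $s$. For $\theta=0$ it is the Mihlin--H\"ormander class. If $m$ has norm at most one, a Littlewood--Paley decomposition starting at frequency $R_j$ gives
\begin{equation}\label{dec}
\begin{gathered}
m^j=R_j^{-\beta/2}\sum_{k\ge0}F_{j,k}\chi,\qquad F_{j,k}\in\cE_{2^kR_j},\\
\|F_{j,k}\|_\infty\lesssim1,\qquad\|F_{j,k}\|_2\lesssim2^{-ks}.
\end{gathered}
\end{equation}
In particular $\|F_{j,k}\|_q\lesssim2^{-2ks/q}$ for $q\geq2$, so when $\beta>0$,
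\begin{equation}\label{embed}
\sup_j\|m^j\|_{B^{\beta/2}_{q,r}}\lesssim1\qquad(2\le q<4s/\beta,\ r>0).
\end{equation}

\begin{theorem}\label{equiv}
Let $G$ be a stratified group and $\sigma\ge1/2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(S_\sigma)$ holds.
\item[(b)] For all $0<p\le1$ and $2<q\le\infty$,
\[
\|m(\sL)\|_{H^p\to L^p}\lesssim\sup_j\|m^j\|_{B^{\sigma+Q(1/p-1)}_{q,p}}.
\]
\item[(c)] For all $\theta\ge0$, $s>\sigma$ and $m\in\cM_{\theta,2\sigma,s}$, $m(\sL)$ is bounded from $H^1$ to $L^1$.
\item[(d)] The assertion in {\rm(c)} holds for one pair $\theta>0$, $s>\sigma$.
\end{enumerate}
If these hold, then $m(\sL)$ is bounded on $L^p$ whenever $1<p<\infty$, $m\in\cM_{\theta,\beta,s}$, $s>\sigma$ and $\beta/2\ge2\sigma|1/p-1/2|$.
\end{theorem}

\begin{theorem}\label{twostep}
Let $G$ be admissible, $s>d/2$ and $m\in\cM_{\theta,\beta,s}$.
\begin{enumerate}
\item[(i)] If $1<p<\infty$ and $\beta/2\ge d|1/p-1/2|$, then $m(\sL)$ is bounded on $L^p$.
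\item[(ii)] Condition \eqref{onto} implies $(S_{d/2})$. If moreover $\beta\ge d$ and $\theta\ne1$, then $m(\sL)$ is of weak type $(1,1)$.
\end{enumerate}
\end{theorem}

Together with \eqref{embed}, these give Theorem \ref{general} and all the sufficiency statements in Theorem \ref{main}.

\section{The proof of Theorem \ref{equiv}}\label{criterion}

We first replace the supremum norm in \eqref{S} by an $L^2$ norm. Yang \cite{Y} averages over dilations to show that the corresponding thresholds agree on two-step groups, with a logarithmic loss coming from random signs. Grothendieck's theorem avoids that loss.

\begin{lemma}\label{groth}
If $(S_\sigma)$ holds, then for $F\in\cE_R$ and $2\le q\le\infty$,
\begin{equation}\label{L2}
\|(1+|g|/R)^NK_{F\chi}\|_1\lesssim_N R^\sigma\|F\|_q.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tail} and $\sigma\ge1/2$, it suffices to prove $\|K_H\|_1\lesssim\|H\|_{B^\sigma_{2,1}}$ for $H$ supported in $\operatorname{supp}\chi$. Write $\mathcal K(h)=K_{h\circ\log}$, so that $\|\mathcal K(h)\|_1$ is invariant under translations of $h$. This change of variable preserves Besov norms, up to constants, on compact sets. By dilation, $(S_\sigma)$ holds on any compact subset of $(0,\infty)$.

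Choose $\zeta,\zeta_1\in C_c^\infty(\R)$ with $\zeta=1$ on $\log\operatorname{supp}\chi$ and $\zeta_1=1$ on $\operatorname{supp}\zeta+[0,1]$. Let $R$ be a positive integer, and let $P_R$ be a standard smooth Fourier cut-off equal to $1$ on $[-R,R]$. The operator $Sh=\mathcal K(\zeta_1P_Rh)$ maps $L^\infty(\R)$ to $L^1(G)$ with norm $O(R^\sigma)$. Every operator from $L^\infty$ to $L^1$ is $2$-summing \cite[Chapter 3]{DJT}, with a universal constant, so
\[
\Big(\sum_i\|Sh_i\|_1^2\Big)^{1/2}\lesssim R^\sigma\Big\|\Big(\sum_i|h_i|^2\Big)^{1/2}\Big\|_\infty .
\]
Let $h\in L^2$ have spectrum in $[-R,R]$, and take $h_i=h(\cdot-i/R)$ for $1\le i\le R$. The Plancherel--P\'olya inequality gives $\sum_i|h_i|^2\lesssim R\|h\|_2^2$. For each $i$,
\[
\|\mathcal K(\zeta h)\|_1=\|\mathcal K(\zeta(\cdot-i/R)h_i)\|_1\le\|\mathcal K(\zeta)\|_1\|Sh_i\|_1.
\]
Hence $\|\mathcal K(\zeta h)\|_1\lesssim R^\sigma\|h\|_2$. Now sum over the Littlewood--Paley pieces of $H\circ\exp$.
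\end{proof}

The next lemma needs no hypothesis on $G$. It represents a function spread over $B_M$ by point sources whose multipliers are small in $L^2$.

\begin{lemma}\label{spread}
Let $M\ge1$, and let $a$ be supported in $B_M$ with $\|a\|_2\le M^{-Q/2}$. There are functions $E_y\in\cE_M$, $y\in B_{2M}$, and a function $k$ with $\|k\|_1\lesssim1$, such that for every bounded $F$,
\[
a*K_{F\chi}=\Big(\int_{B_{2M}}K_{FE_y\chi}(y^{-1}\cdot)\,dy\Big)*k.
\]
Moreover $\int_{B_{2M}}\|E_y\|_r\,dy\lesssim M^{-1/r}$ for $2\le r\le\infty$.
\end{lemma}

\begin{proof}
Take an even $\varphi\in C_c^\infty(-1,1)$ with $\hat\varphi\ge0$ and $\hat\varphi(0)=2$. Put
\[
w_M(\lambda)=\frac1M\int\varphi(\tau/M)\cos^2(\tau\lambda)\,d\tau=1+\tfrac12\hat\varphi(2M\lambda).
\]
The functions $\tilde\chi/w_M$ are bounded in $C_c^\infty(0,\infty)$, so $k=K_{\tilde\chi/w_M}$ is bounded in $L^1$. For $|\tau|\le M$, the function $a_\tau=\cos(\tau\sL)a$ is supported in $B_{2M}$ and $\|a_\tau\|_2\le\|a\|_2$. Define
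\[
E_y(\lambda)=\frac1M\int\varphi(\tau/M)a_\tau(y)\cos(\tau\lambda)\,d\tau.
\]
By Fubini's theorem,
\[
(F\chi w_M)(\sL)a=\frac1M\int\varphi(\tau/M)\,a_\tau*K_{F\chi\cos(\tau\cdot)}\,d\tau=\int K_{FE_y\chi}(y^{-1}\cdot)\,dy.
\]
Convolving with $k$ gives the identity. Plancherel's theorem in $\tau$ gives $\int\|E_y\|_2^2\,dy\lesssim M^{-1}\|a\|_2^2$. The case $r=2$ follows by Cauchy--Schwarz, and the other cases by Bernstein's inequality.
\end{proof}

Assume $(S_\sigma)$. If $F\in\cE_R$ and $M\le R$, then $FE_y\in\cE_{2R}$. We apply \eqref{L2} with exponent $2$ to this function and then use H\"older's inequality. For $a$ as in Lemma \ref{spread} we obtain
\begin{equation}\label{gain}
\|a*K_{F\chi}\|_1\lesssim R^\sigma M^{-(1/2-1/q)}\|F\|_q\qquad(1\le M\le R,\ 2\le q\le\infty).
\end{equation}

\subsection*{(a) implies (b)}
Let $\kappa=Q(1/p-1)$ and normalise the right side in (b) to be $1$. Write $m^j=\sum_{k\ge0}F_{j,k}\chi$, now with $F_{j,k}\in\cE_{2^k}$. The numbers $c_{j,k}=2^{k(\sigma+\kappa)}\|F_{j,k}\|_q$ satisfy $\sum_kc_{j,k}^p\lesssim1$ and $\|F_{j,k}\|_\infty\lesssim c_{j,k}$. Put $T_{j,k}=(F_{j,k}\chi)(2^{-j}\sL)$.

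After a translation and a dyadic dilation, it suffices to consider an atom $a$ supported in $B_1$ with $\|a\|_2\lesssim1$. The function $a_j=2^{-jQ}a\circ\delta_{2^{-j}}$ is supported in $B_{2^j}$, and
\[
T_{j,k}a=2^{jQ}(a_j*K_{F_{j,k}\chi})\circ\delta_{2^j}.
\]

Let $j<0$. The moment conditions and Taylor's formula give
\[
\|(1+|g|)^N(a_j*K_{\tilde\chi})\|_1\lesssim2^{j(\kappa+1)}.
\]
Since $K_{F\chi}=K_{\tilde\chi}*K_{F\chi}$, it follows from \eqref{L2} and \eqref{holder}, with $\rho=2^k$, that $\|T_{j,k}a\|_p\lesssim2^jc_{j,k}$.

Let $j\ge0$ and $\rho=4\max(1,2^{k-j})$. By \eqref{tail} and \eqref{holder},
\[
\|T_{j,k}a\|_{L^p(G\setminus B_\rho)}\lesssim2^{-j}c_{j,k}.
\]
If $k\ge j$, then \eqref{gain} with $M=2^j$ gives
\[
\|T_{j,k}a\|_{L^p(B_\rho)}\lesssim2^{k\kappa}\|T_{j,k}a\|_1\lesssim2^{-j(1/2-1/q)}c_{j,k}.
\]
The $p$-th powers of all these bounds are summable in $j$ and $k$. What remains is $\sum_{0\le k<j}T_{j,k}a$ on $B_4$. The multiplier of this sum is bounded, because $\sum_k\|F_{j,k}\|_\infty\lesssim1$. So the sum is $O(1)$ in $L^2$, and hence in $L^p(B_4)$.

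\subsection*{The other implications}
By \eqref{embed}, (b) implies (c), and clearly (c) implies (d). Assume (d). By the closed graph theorem the operator norms are bounded on bounded subsets of $\cM_{\theta,2\sigma,s}$. The multipliers $R^{-\sigma}(F\chi)(R^{-1/\theta}\cdot)$, with $F\in\cE_R$ and $\|F\|_\infty\le1$, form such a subset. Testing on the corresponding dilates of $K_{\tilde\chi}\in H^1$ gives \eqref{S}.

For the last assertion we may suppose, by duality and monotonicity, that $1<p<2$ and $\beta=2\sigma(2/p-1)$. We argue as in \cite{CW}. The multipliers $(1+\lambda^2)^{\theta(\beta-2\sigma z)/4}m(\lambda)$ are uniformly bounded for $0\le\operatorname{Re}z\le1$. For $\operatorname{Re}z=1$ their norms in $\cM_{\theta,2\sigma,s}$ grow polynomially in $z$. Analytic interpolation between the $L^2$ bound and (c) gives the result at $z=2/p-1$. \qed

\section{A decomposition in the central frequencies}\label{central}

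Let $G=\prod_\iota G_\iota$ be admissible, and assign one type to each factor. In this section $J_\mu$ is defined by an inner product for which the factors are orthogonal. It need not be related to $\cL$. Dyadic decompositions in $\mu$, combined with weights in $u$, go back to \cite{MM1,Ma,MM2}. Here we must carry them out with no loss of derivatives.

Let $1=\sum_{l\ge0}\psi_l$ denote the usual inhomogeneous dyadic partition on a Euclidean space. We use it on the dual second layer of each factor of type (I) or (III).

For a factor of type (II), take any direction and choose linear coordinates $(\mu',\mu'')$ in which it is $(1,0)$. Convergent power series in one variable form a principal ideal domain. The normal form of alternating matrices over this ring gives
\begin{equation}\label{normal}
J_{(1,t)}=\Gamma(t)^T\big(t^{a_1}J^0\oplus\dots\oplus t^{a_r}J^0\oplus0\big)\Gamma(t),\qquad|t|<2c,
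\end{equation}
where $\Gamma$ is analytic and invertible and $J^0$ is the standard $2\times2$ symplectic matrix. Finitely many of the sectors $|\mu''|<c\mu'$ cover the punctured plane. Let $\{\vartheta\}$ be a subordinate smooth partition of unity, homogeneous of degree zero. We use the functions $\vartheta(\mu)\psi_l(\mu)\psi_{l'}(\mu'')$ with $l\ge1$ and $l'\ge0$. The remaining function $\psi_0$ is given the index $(0,0)$ in one of the sectors.

Taking products, we obtain a partition of unity on $\g_2^*$ made of finitely many families $\{\Psi_\ell\}_{\ell\in\mathbb N_0^n}$. Each family comes with a splitting $\g_2^*=V_1\oplus\dots\oplus V_n$. A factor of type (II) contributes its two coordinate lines, and any other factor contributes one summand. Write $\mu=\sum\mu_i$ and $e_i=\dim V_i$, and let $u_i$ be the dual variables. On $\operatorname{supp}\Psi_\ell$ we have $|\mu_i|\lesssim2^{\ell_i}$, with $|\mu_i|\sim2^{\ell_i}$ if $\ell_i>0$. Also $|\partial^\alpha\Psi_\ell|\lesssim\prod_i2^{-\ell_i|\alpha_i|}$. We call $i$ \emph{regular} if $V_i$ comes from a factor of type (I) or (II).

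\begin{lemma}\label{congr}
Let $i$ be regular and $\ell_i>0$, and let $\mu$ be a positive multiple of a point of $\operatorname{supp}\Psi_\ell$. For $v\in V_i$ near $0$ there is a smooth family $\Gamma_v\in GL(\g_1)$ with $\Gamma_0=I$ and
\[
J_{\mu+|\mu_i|v}=\Gamma_v^TJ_\mu\Gamma_v .
\]
Its derivatives at $v=0$ are bounded independently of $\mu$ and $\ell$.
\end{lemma}

\begin{proof}
Only one factor is involved, and we take $\Gamma_v=I$ on the others. Suppose it is of type (I). The skew matrices of a given rank form a single orbit under congruence, and the orbit map has smooth local sections. So near any unit vector we have $J_\omega=\Gamma(\omega)^TJ\,\Gamma(\omega)$, with $J$ fixed and $\Gamma$ smooth and invertible. Take $\omega=\mu_i/|\mu_i|$ and $\Gamma_v=\Gamma(\omega)^{-1}\Gamma(\omega+v)$. The bounds are uniform because the sphere is compact.

For type (II), the perturbation multiplies $\mu'$ or $\mu''$ by $1\pm v$. It therefore multiplies $t=\mu''/\mu'$, and each coefficient $\mu't^{a_k}$ arising from \eqref{normal}, by a fixed integer power of $1\pm v$. If $t_v$ is the new value of $t$, take $\Gamma_v=\Gamma(t)^{-1}D_v\Gamma(t_v)$. Here $D_v$ is diagonal, with entries the square roots of the powers multiplying the coefficients, and $1$ on the zero block.
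\end{proof}

Thus a change in $\mu_i$ amounts to a change of metric for a fixed twisted convolution. This lets us differentiate in $\mu_i$ without knowing the eigenvalues of $J_\mu$.

\begin{lemma}\label{fibre}
Let $F\in\cE_{2R}$ with $\|F\|_\infty\le1$, and let $K=K_{F\chi}$. Then $K^\mu=0$ for $|\mu|\ge C$, and
\begin{equation}\label{f1}
\|(1+|x|/R+|J_\mu x|)^NK^\mu\|_2\lesssim1,\qquad\|\partial_\mu^\alpha K^\mu\|_2\lesssim R^{2|\alpha|}.
\end{equation}
For $i$ and $\mu$ as in Lemma \ref{congr},
\begin{equation}\label{f2}
\|\partial_{\mu_i}^\alpha K^\mu\|_2\lesssim(R/|\mu_i|)^{|\alpha|}.
\end{equation}
\end{lemma}

\begin{proof}
Write $(F\chi)(\lambda)=e^{-3\lambda^2}\Phi(e^{-\lambda^2})$. Then $\Phi$ is supported in a fixed compact subset of $(0,1)$, and $\|\Phi^{(k)}\|_\infty\lesssim R^k$.

We need an operator form of Bernstein's inequality (cf.\ \cite{AP}): on bounded self-adjoint operators, the $k$-th derivative of $A\mapsto\Phi(A)$ has norm $O(R^k)$. To see this, split $\Phi=\sum_{l\ge0}\Phi_l$, where $\Phi_l$ has spectrum in $[-2^lR,2^lR]$ and $\|\Phi_l\|_\infty\lesssim_N2^{-lN}$. For self-adjoint $A$ and $B$, the entire function $z\mapsto\Phi_l(A+zB)$ has exponential type at most $2^lR\|B\|$. It is bounded by $\|\Phi_l\|_\infty$ on the real axis. Bernstein's inequality, polarisation and summation in $l$ give the claim.

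Let $h\in\mathcal S(G)$ be the kernel of $e^{-\cL}$, and put $A^\mu f=f\times_\mu h^\mu$. Then
\[
K^\mu=h^\mu\times_\mu\big(\Phi(A^\mu)h^\mu\big)\times_\mu h^\mu .
\]
This vanishes for large $\mu$, since $\|A^\mu\|\le\|h^\mu\|_1\to0$.

Fix $|\mu|\le C$ and put $\Pi_vf=|\det\Gamma_v|\,f\circ\Gamma_v$. (For \eqref{f1} we omit the parameter $v$, and $\mu$ is arbitrary.) For $\xi\in\g_1^*$, the map $e^{i\xi\cdot x}\Pi_v^{-1}$ is a multiple of a unitary operator, and it carries $\times_{\mu+|\mu_i|v}$ to $\times_\mu$. Let $h_{v,\xi}$ and $k_{v,\xi}$ be the images of $h^{\mu+|\mu_i|v}$ and $K^{\mu+|\mu_i|v}$ under this map. Then
\[
k_{v,\xi}=h_{v,\xi}\times_\mu\big(\Phi(A_{v,\xi})h_{v,\xi}\big)\times_\mu h_{v,\xi},\qquad A_{v,\xi}f=f\times_\mu h_{v,\xi}.
\]
The operators $A_{v,\xi}$ are self-adjoint, because $h_{v,\xi}(-x)=\overline{h_{v,\xi}(x)}$. The derivatives of $h_{v,\xi}$ in $(v,\xi)$ at the origin are bounded in $\mathcal S(\g_1)$, uniformly in $\mu$. Hence a derivative of $k_{v,\xi}$ of order $r$ at the origin is a finite sum of terms $f_1\times_\mu f_2\times_\mu f_3$, with $f_1,f_3$ bounded in $\mathcal S$ and $\|f_2\|_2\lesssim R^r$.

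As in \cite{HZ}, we now use both left and right invariant vector fields. Applied to such a term, $\nabla_x-\frac i2J_\mu x$ falls on $f_1$ and $\nabla_x+\frac i2J_\mu x$ falls on $f_3$. So for any product $P$ of components of $\nabla_x$ and $J_\mu x$,
\[
\big\|P\,x^\gamma\partial_v^{\alpha'}k_{v,0}\big|_{v=0}\big\|_2\lesssim R^{|\gamma|+|\alpha'|}.
\]
This contains the first estimate in \eqref{f1}. By the chain rule, $\partial_v^\alpha(\Pi_vk_{v,0})|_{v=0}$ is a combination of such expressions, with bounded coefficients and $|\gamma|+|\alpha'|\le|\alpha|$. This gives \eqref{f2}.

Finally, split $K=K_1+K_2$ with $K_1=K\mathbf 1_{B_{4R}}$. By \eqref{tail}, all $\mu$-derivatives of $K_2^\mu$ are $O(1)$ in $L^2$. Thus $\mu\mapsto K_1^\mu$ is a bounded $L^2$-valued function with spectrum in $|u|\lesssim R^2$. Bernstein's inequality gives the second estimate in \eqref{f1}.
\end{proof}

\begin{proposition}\label{pieces}
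Let $F\in\cE_{2R}$ and $K_\ell=\Psi_\ell(RU)K_{F\chi}$. Then $K_\ell=0$ unless $2^{\ell_i}\lesssim R$ for all $i$. For $0<\delta\le1$,
\begin{equation}\label{p1}
\|K_\ell\|_1\lesssim_\delta R^{d/2}\|F\|_\infty^\delta\|F\|_2^{1-\delta}.
\end{equation}
If \eqref{onto} holds, then
\begin{equation}\label{p2}
\|K_\ell\|_1\lesssim R^{d/2}2^{-\epsilon|\ell|}\|F\|_\infty .
\end{equation}
Now let $F\in\cE_R$ and $1\le M\le R$. Let $a$ be either as in Lemma \ref{spread}, or a density on the central subgroup with coordinate $u_i$, supported in $|u_i|\le\rho=MR2^{-\ell_i}$ and with $\|a\|_{L^2(du_i)}\le\rho^{-e_i/2}$. Then, without assuming \eqref{onto},
\begin{equation}\label{p3}
\|a*K_\ell\|_1\lesssim R^{d/2}M^{-1/4}\|F\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{fibre}. Normalise $\|F\|_\infty=1$, and let $D=\{|\mu_i|\le C2^{\ell_i}/R\text{ for all }i\}$ contain the support of $\Psi_\ell(R\,\cdot)$. For each factor $G_\iota$ let $l_\iota$ be the largest of its one or two indices $\ell_i$. Put $\varsigma_\iota(x_\iota)=\min|J_\omega x_\iota|$, the minimum being over unit vectors $\omega$ in its dual second layer. Let $\varrho_i=R^22^{-\ell_i}$ for regular $i$ and $\varrho_i=R^2$ otherwise, and define
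\[
w(x,u)=1+\frac{|x|}R+\sum_\iota\frac{2^{l_\iota}\varsigma_\iota(x_\iota)}R+\sum_i\frac{|u_i|}{\varrho_i}.
\]
On the support of $\Psi_\ell(R\,\cdot)$ we have $2^{l_\iota}\varsigma_\iota/R\lesssim|x|/R+|J_\mu x|$. So Lemma \ref{fibre}, Plancherel's theorem in $u$ and Leibniz's rule give
\begin{equation}\label{w1}
\|w^NK_\ell\|_2\lesssim_N|D|^{1/2}.
\end{equation}

For any $N'$, and $N$ large enough, scaling gives
\begin{equation}\label{w2}
|D|\int_Gw^{-2N}\lesssim R^d\prod_{i\text{ not regular}}2^{\ell_ie_i}\prod_\iota I_\iota(2^{l_\iota}),
\end{equation}
where $I_\iota(t)=\int(1+|x_\iota|+t\varsigma_\iota(x_\iota))^{-N'}dx_\iota$. For large $N'$ we have $I_\iota\lesssim1$.

Consider a factor of type (III) whose second layer has dimension $e$. Take a $t^{-1}$-net of $O(t^{e-1})$ points in the unit sphere. For each $x_\iota$, some $\omega$ in the net satisfies $t|J_\omega x_\iota|\le t\varsigma_\iota(x_\iota)+C|x_\iota|$. By compactness, each $J_\omega$ has at least $2e$ singular values bounded uniformly from below. Therefore $I_\iota(t)\lesssim t^{e-1}t^{-2e}=t^{-e-1}$, and \eqref{w2} is $O(R^d)$.

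If \eqref{onto} holds, then for each factor the determinant of the quadratic form $\omega\mapsto|J_\omega x_\iota|^2$ is a nonzero homogeneous polynomial in $x_\iota$. A small negative power of it is locally integrable, and so the same is true of $\varsigma_\iota$. Hence $I_\iota(t)\lesssim t^{-\epsilon}$ for every factor, and \eqref{w2} is $O(R^d2^{-\epsilon|\ell|})$. Cauchy--Schwarz now gives \eqref{p2}.

For \eqref{p1} we average over dilations, as in \cite[Lemma 2.2]{Y}. With $H=F\chi$, homogeneity and the spectral theorem give
\[
\|K_\ell\|_2^2\lesssim\int_1^2\|\mathbf 1_{4D}(U)K_{H(\cdot/t)}\|_2^2\,dt
\lesssim\|H\|_2^2\,\|\mathbf 1_{4D}(U)h\|_2^2\lesssim|D|\,\|F\|_2^2 .
\]
We combine this with \eqref{w1}, \eqref{w2} and the inequality
\begin{equation}\label{w3}
\|f\|_1\le\|w^{-N}\|_2\,\|w^{N/\delta}f\|_2^\delta\,\|f\|_2^{1-\delta}.
\end{equation}

In the first case of \eqref{p3}, apply Lemma \ref{spread}, and then \eqref{p1} with $\delta=1/2$ to $FE_y$. This gives the bound
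\[
R^{d/2}\int\|E_y\|_\infty^{1/2}\|E_y\|_2^{1/2}dy\lesssim R^{d/2}M^{-1/4}.
\]
In the second case $\|a\|_1\lesssim1$ and $\rho\le\varrho_i$, so $a*K_\ell$ also satisfies \eqref{w1}. Moreover
\[
\|a*K_\ell\|_2^2\lesssim\int_D|\hat a(\mu_i)|^2d\mu\lesssim|D|M^{-e_i}.
\]
We conclude by \eqref{w3} with $\delta=1/2$.
\end{proof}

Summing \eqref{p1} with $\delta=1$ over the $O(\log^n(2R))$ nonzero pieces shows that $(S_\sigma)$ holds for all $\sigma>d/2$. Under \eqref{onto}, summing \eqref{p2} gives $(S_{d/2})$. Fix a radial $\psi\in C_c^\infty(\g_2^*)$ equal to $1$ near the origin. Then \eqref{p2} also gives
\begin{equation}\label{far}
\|(1-\psi(MU))K_{F\chi}\|_1\lesssim R^{d/2}(M/R)^\epsilon\|F\|_\infty\qquad(F\in\cE_R,\ 0<M\le R),
\end{equation}
since only the pieces with $2^{|\ell|}\gtrsim R/M$ contribute.

\section{The final steps in the proof of Theorem \ref{twostep}}\label{final}

\subsection*{The $L^p$ bound}
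Theorem \ref{equiv}, with $d/2<\sigma<s$, covers the Mihlin--H\"ormander class. We may therefore assume that $\theta>0$ and discard the terms with $j\le0$. By duality and monotonicity, take $2<p<\infty$ and $\beta/2=\alpha:=d(1/2-1/p)$.

Fix $k$ in \eqref{dec} and one of the families $\{\Psi_\ell\}$. For $j\ge1$ and $\nu=(j,\ell)$ put
\[
S_j=2^{k+j\theta},\qquad T_\nu=S_j^{-\alpha}(F_{j,k}\chi)(2^{-j}\sL)\,\Psi_\ell(2^{-2j}S_jU).
\]
Our operator is the sum of $2^{k\alpha}\sum_\nu T_\nu$ over $k$ and over the families. So it suffices to prove
\begin{equation}\label{goal}
\Big\|\sum_\nu T_\nu\Big\|_{p\to p}\lesssim2^{-k\alpha'}\quad\text{for some }\alpha'>\alpha .
\end{equation}
Interpolating \eqref{p1} with the $L^2$ bound gives, for $2\le r\le\infty$,
\begin{equation}\label{single}
\|T_\nu\|_{r\to r}\lesssim S_j^{d(1/2-1/r)-\alpha},\qquad
\|T_\nu\|_{p\to p}\lesssim_\delta2^{-ks(1-\delta)(1-2/p)}.
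\end{equation}
We claim that, uniformly in $k$,
\begin{equation}\label{bil}
\|T_\nu f\cdot T_{\nu'}f'\|_{p/2}\lesssim2^{-\epsilon|\nu-\nu'|}\|f\|_p\|f'\|_p .
\end{equation}

Let $r_{\nu,i}=2^{-2j-\ell_i}S_j$ and $M\ge1$. Consider the mean value of $|T_\nu f|^2$ over a left translate of $B_{2^{-j}M}$, or of the central disc $|u_i|\le Mr_{\nu,i}$. It is at most
\[
C\min(M,S_j)^{-1/2}S_j^{d-2\alpha}\|f\|_\infty^2.
\]
For $M\le S_j$ this is the dual of \eqref{p3}, rescaled. For larger $M$ it follows by covering.

We have $T_{\nu'}f'=T_{\nu'}f'*\varphi$, where $\varphi$ may be taken to be the kernel of $\tilde\chi(2^{-j'}\sL)$, or a normalised Schwartz bump in $u_i$ at scale $r_{\nu',i}$. Hence $|T_{\nu'}f'|^2\lesssim|T_{\nu'}f'|^2*|\varphi|$, and Fubini's theorem gives
\begin{equation}\label{bil2}
\|T_\nu f\cdot T_{\nu'}f'\|_2\lesssim\min(M,S_j)^{-1/4}S_j^{d/2-\alpha}S_{j'}^{-\alpha}\|f\|_\infty\|f'\|_2 .
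\end{equation}
Here $M$ is any one of the numbers
\[
2^{j-j'},\qquad r_{\nu',i}/r_{\nu,i}=2^{\ell_i-\ell_i'+(2-\theta)(j-j')}
\]
which is at least $1$.

Let $c>0$ be small. If $|j-j'|\ge c|\ell-\ell'|$, order the pair so that $j\ge j'$ and take $M=2^{j-j'}$; then $S_j\ge M^\theta$. Otherwise choose $i$ and the order so that $\ell_i-\ell_i'\ge|\ell-\ell'|/n$, and take $M=r_{\nu',i}/r_{\nu,i}$; here $S_j\gtrsim2^{\ell_i}$ unless $T_\nu=0$. In both cases $\min(M,S_j)\gtrsim2^{\epsilon|\nu-\nu'|}$.

H\"older's inequality and \eqref{single} bound the same bilinear map on $L^{r_1}\times L^{r_2}$ for all $(1/r_1,1/r_2)\in[0,1/2]^2$. The exponents of $S_j$ and $S_{j'}$ are affine on this square. They agree with those in \eqref{bil2} at $(0,1/2)$ and vanish at the interior point $(1/p,1/p)$. Bilinear complex interpolation therefore gives \eqref{bil}.

Next write $T_\nu f=T_\nu f_\nu$, where $f_\nu=\tilde\chi(2^{-j}\sL)\tilde\Psi_\ell(2^{-2j}S_jU)f$ and $\tilde\Psi_\ell$ is a product of enlarged dyadic cut-offs in the $\mu_i$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_\nu\|f_\nu\|_p^p\lesssim\|f\|_p^p$.

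Put $g_\nu=|T_\nu f|$. Since $s(1-2/p)>\alpha$, a geometric mean of \eqref{bil} and the second bound in \eqref{single} yields $\alpha'>\alpha$ such that
\[
\|g_\nu g_{\nu'}\|_{p/2}\lesssim2^{-\epsilon|\nu-\nu'|}c_\nu c_{\nu'},\qquad c_\nu=2^{-k\alpha'}\|f_\nu\|_p .
\]
For an integer $N\ge p$ we have $(\sum g_\nu)^p\le(\sum g_\nu^{p/N})^N$. Expand the right side. In each term apply H\"older's inequality, keeping together the two factors whose indices are farthest apart. This gives
\[
\int\Big(\sum_\nu g_\nu\Big)^p\lesssim\sum_{\nu_1,\dots,\nu_N}2^{-\epsilon\operatorname{diam}\{\nu_1,\dots,\nu_N\}}\prod_{i=1}^Nc_{\nu_i}^{p/N}\lesssim\sum_\nu c_\nu^p ,
\]
the last step by the arithmetic--geometric mean inequality. This proves \eqref{goal}.

\subsection*{The weak type bound}
Assume \eqref{onto}, $\beta=d$ and $\theta\ne1$. Suppose that $H$ is supported in $[1/2,2]$ and that $\|H\|_\infty+R^{-s}\|H\|_{L^2_s}\lesssim R^{-d/2}$. We claim that
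\begin{equation}\label{K}
\|(1+|g|/R)^\epsilon K_H\|_1\lesssim1,\qquad\|(1-\psi(MU))K_H\|_1\lesssim(M/R)^\epsilon\quad(M\le R).
\end{equation}
Decompose $H$ as in \eqref{dec}. By \eqref{L2} and \eqref{far}, the $k$-th term contributes at most $C2^{k(\epsilon+d/2-s)}$ to the first norm and $C2^{kd/2}\min(2^{-ks},(M/R)^\epsilon)$ to the second. Summing gives \eqref{K}, with a smaller $\epsilon$. It applies to $H=m^j$ with $R=R_j$.

We follow the scheme of \cite{F}. Take the Calder\'on--Zygmund decomposition of $f\in L^1\cap L^2$ at height $t$. The good part is handled in $L^2$. The bad part is $\sum_Bb_B$, where the balls $B$ have bounded overlap and $\sum|B|\lesssim\|f\|_1/t$. Each $b_B$ is supported in $B$, has integral zero and satisfies $\|b_B\|_1\lesssim t|B|$.

Let $b_n$ be the sum of the $b_B$ with radius in $(2^{n-1},2^n]$. Put $T_j=m^j(2^{-j}\sL)$, $M=2^{j+n}$ and $P_{j,n}=\psi(2^{-2j}MU)$. For a ball $B$ in this group, \eqref{K} gives
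\begin{align*}
\|T_jb_B\|_1\lesssim\|\chi(2^{-j}\sL)b_B\|_1&\lesssim M\|b_B\|_1&&(M\le1),\\
\|T_jb_B\|_{L^1(G\setminus4B)}&\lesssim(R_j/M)^\epsilon\|b_B\|_1&&(M\ge R_j),\\
\|(1-P_{j,n})T_jb_B\|_1&\lesssim(M/R_j)^\epsilon\|b_B\|_1&&(1<M<R_j).
\end{align*}
Since $\theta\ne1$, the ratios $M/R_j$ form two nonconstant geometric progressions in $j$. So these bounds sum to $O(\|b_B\|_1)$.

It remains to estimate $\sum P_{j,n}T_jb_n$, summed over $1<M<R_j$. The kernel $k_M=\psi(MU)K_\chi$ satisfies $|k_M(x,u)|\lesssim M^{-d_2}(1+|x|+|u|/M)^{-N}$. By the group law,
\[
\sup_{|z|\le2M}|k_M(z\cdot(x,u))|\lesssim M^{-d_2}(1+|x|/M+|u|/M^2)^{-N}.
\]
The right side has integral $O(M^{Q-d_2})=O(M^d)$. Rescaling, and using $\|b_B\|_1\lesssim t|B|$ and the bounded overlap, we get $\|P_{j,n}\chi(2^{-j}\sL)b_n\|_\infty\lesssim tM^d$. The $L^1$ norm of this function is $O(\|b_n\|_1)$, and $\|m^j\|_\infty\lesssim R_j^{-d/2}$. Hence
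\[
\|P_{j,n}T_jb_n\|_2^2\lesssim t\,(M/R_j)^d\|b_n\|_1 .
\]
By almost orthogonality in $j$ and Cauchy--Schwarz in $n$,
\[
\Big\|\sum_{1<M<R_j}P_{j,n}T_jb_n\Big\|_2^2\lesssim t\sum_n\|b_n\|_1\sum_{j:\,M<R_j}(M/R_j)^{d/2}\lesssim t\|f\|_1 .
\]
Chebyshev's inequality completes the proof of Theorem \ref{twostep}. \qed

\section{Lower bounds: necessity in Theorem \ref{main} and the group $N_{3,2}$}\label{lower}

We now use the inner product for which the $X_j$ are orthonormal. Let $\gamma=\theta/2\ne1/2$. Take a smooth $\zeta\ge0$ supported near $1$, with $\zeta(1)=1$, and let $W_R$ be the kernel of $e^{-iR\cL^\gamma}\zeta(\cL)$ for large $R$.

Suppose that $m_{\theta,\beta}(\sL)$ is bounded from $H^p$ to $L^p$ for some $p\le1$, or on $L^p$ for some $p>1$. Then $\overline{m_{\theta,\beta}}(R^{1/\theta}\sL)$ is bounded uniformly in $R$. Let $f$ be the kernel of $\cL^{\theta\beta/4}\zeta(\cL)$. Testing on $f$ in the first case, and on $\psi_*(RU)f$ with $\psi_*\in C_c^\infty(\g_2^*)$ in the second, gives
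\begin{equation}\label{test}
\|W_R\|_p\lesssim R^{\beta/2}\ \ (p\le1),\qquad\|\psi_*(RU)W_R\|_p\lesssim R^{\beta/2-d_2(1-1/p)}\ \ (p>1).
\end{equation}
The next lemma adapts the argument of \cite{MM3}, which concerns $\theta=2$.

\begin{lemma}\label{stat}
On any two-step group one can choose $\zeta$, $\psi_*$ and a nonempty open set $\Omega$ so that $|\psi_*(RU)W_R|\gtrsim R^{d/2-Q}$ on $\delta_R\Omega$.
\end{lemma}

\begin{proof}
Put $T_\eta=iJ_\eta$, and for $\|T_\eta\|<\pi$ let $q(\eta,x)=\frac14\langle T_\eta\cot(T_\eta)x,x\rangle$. Choose a small $\eta_0$ for which $T_{\eta_0}$ has the largest possible number of distinct eigenvalues. Choose $x_0\in\g_1$ with a nonzero component in every eigenspace. With $Z_k=(1-T_{\eta_0}/k\pi)^{-1}>0$, the partial fraction expansion of the cotangent gives
\[
\partial_t^2q(\eta_0+t\omega,x_0)\big|_{t=0}=-\sum_{k\ne0}\frac{\langle Z_kT_\omega Z_kx_0,T_\omega Z_kx_0\rangle}{2k^2\pi^2}.
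\]
If this vanishes, the rational function $z\mapsto T_\omega(1-zT_{\eta_0})^{-1}x_0$ has infinitely many zeros. So $T_\omega$ annihilates each spectral component of $x_0$, and every eigenvalue of $T_{\eta_0}$ is an eigenvalue of $T_{\eta_0+t\omega}$ for all real $t$. By maximality there are no others. Thus $\|T_{\eta_0+t\omega}\|$ is constant, and $\omega=0$. Hence $\nabla_\eta^2q(\eta_0,x_0)$ is nondegenerate.

Put $u_0=-\nabla_\eta q(\eta_0,x_0)$. Since $\eta_0$ is small, $q(\eta_0,x_0)+\eta_0\cdot u_0>0$. We rescale $x_0$ so that this number equals $\gamma^2$.

Expand $e^{-iR\lambda^\gamma}\zeta(\lambda)$ in the exponentials $e^{-iRt\lambda}$, and insert a cut-off $\zeta_1(t)$ equal to $1$ near $t=\gamma$. If the support of $\zeta$ is small enough, the error is $O(R^{-N})$ in $\mathcal S(\R)$. By Mehler's formula (see \cite{MM3}), for small $\tau\mu$ the kernel of $e^{-i\tau\cL}$ has partial Fourier transform
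\[
(4\pi i\tau)^{-d_1/2}\Delta(\tau\mu)e^{iq(\tau\mu,x)/\tau},\qquad\Delta(\eta)=\det(T_\eta/\sin T_\eta)^{1/2}.
\]
Take $\psi_*$ supported near $\eta_0/\gamma$ and equal to $1$ there, and substitute $\mu=\eta/(Rt)$. Up to $O(R^{-N})$, the value of $\psi_*(RU)W_R$ at $(Rx,R^2u)$ is
\[
cR^{1-d_1/2-d_2}\iiint e^{iR\Theta}\zeta(\lambda)\zeta_1(t)\,t^{-d_1/2-d_2}\psi_*(\eta/t)\Delta(\eta)\,d\lambda\,dt\,d\eta,
\]
where $\Theta=t\lambda-\lambda^\gamma+t^{-1}(q(\eta,x)+\eta\cdot u)$.

For $(x,u)=(x_0,u_0)$, the point $(\lambda,t,\eta)=(1,\gamma,\eta_0)$ is critical. The Hessian there is block diagonal. Its $\eta$ block is nondegenerate, and its $(\lambda,t)$ block has determinant $1-2\gamma\ne0$. With sufficiently small supports, stationary phase in these $d_2+2$ variables gives size $R^{-d_1/2-3d_2/2}=R^{d/2-Q}$ for $(x,u)$ near $(x_0,u_0)$.
\end{proof}

For $p>1$, Lemma \ref{stat} and \eqref{test} give $\beta/2\ge d(1/p-1/2)$. By duality this proves the necessity in Theorem \ref{main}(i). The necessity in (ii) follows, since weak type $(1,1)$ implies boundedness for all $1<p<2$.

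For (iii), Lemma \ref{stat} gives $\|W_R\|_1\gtrsim R^{d/2}$. Let $W'=\psi(cRU)W_R$. By \eqref{K}, for a small fixed $c$ we have $\|W_R-W'\|_1\le\frac12\|W_R\|_1$. Also $\|W'\|_2\lesssim\|\psi(cRU)K_\chi\|_2\lesssim R^{-d_2/2}$. So $k=\min(|W_R|,|W'|)$ satisfies $\|k\|_1\gtrsim R^{d/2}$ and $\|k\|_2\lesssim R^{-d_2/2}$. For $p\le1$, H\"older's inequality gives
\[
\|W_R\|_p\ge\|k\|_p\ge\|k\|_1^{2/p-1}\|k\|_2^{2-2/p}\gtrsim R^{d/2+Q(1/p-1)}.
\]
By \eqref{test}, this completes the proof of Theorem \ref{main}.

\subsection*{Proof of Theorem \ref{counter}}
Here $\g_1=\g_2=\R^3$ and the bracket is the vector product. All sublaplacians are equivalent under automorphisms, so we take the standard one. By \eqref{test} it suffices to show that $R^{-3}\|W_R\|_1\to\infty$ when $\gamma\ne\frac12,1$.

Let $\Lambda_n(t)=L_n(t)e^{-t/2}$ be the Laguerre functions, and put $\bar n=2n+1$. For $\mu=\rho\omega$ with $|\omega|=1$, let $x_\perp$ be the component of $x$ orthogonal to $\omega$. The kernel formula of \cite{MM1} can be written as
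\[
W_R^\mu(x)=\frac\rho{4\pi^2}\sum_{n\ge0}\Lambda_n(\rho|x_\perp|^2/2)\int_\R e^{-iR\lambda^\gamma}\zeta(\lambda)e^{i\xi x\cdot\omega}d\xi,\qquad\lambda=\bar n\rho+\xi^2 .
\]
The term $n=0$ was used in \cite{MM6} to obtain the lower bound $R^3$ for the wave operator. We show that every dyadic block of indices $n$ contributes this much.

Fix a large $A$ and put $W_{R,A}=(1-\psi(AU))W_R$. Then $\|W_{R,A}\|_1\lesssim\|W_R\|_1$ uniformly in $A$, and only finitely many $n$ contribute to $W_{R,A}$. We evaluate it at $(Rx,Ru)$, where
\[
x=re,\quad |e|=1,\qquad u=ve+rw,\quad w\perp e,\qquad r,v>0.
\]
Parametrise the two hemispheres by $\omega=\pm(1-|y|^2/(Rr)^2)^{1/2}e+y/(Rr)$, with $y\perp e$. Then $|(Rx)_\perp|=|y|$, and
\begin{multline*}
W_{R,A}(Rx,Ru)\\
=\frac c{(Rr)^2}\sum_{\pm,n}\iint e^{iR(\pm\xi r\pm\rho v-\lambda^\gamma)}\zeta(\lambda)(1-\psi(A\rho))\rho^3a^\pm_{n,R}(\xi,\rho)\,d\xi\,d\rho.
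\end{multline*}
Here $a^\pm_{n,R}$ is the integral in $y$. It includes the normalised Jacobian and a remaining phase of size $O(|y|^2/R)$. By the exponential decay of $\Lambda_n$, as $R\to\infty$,
\[
a^\pm_{n,R}\to\int_{\R^2}\Lambda_n(\rho|y|^2/2)e^{i\rho y\cdot w}dy=\frac{4\pi(-1)^n}\rho\Lambda_n(2\rho|w|^2).
\]
The convergence holds with all derivatives in $(\xi,\rho)$, locally uniformly in $(x,u)$.

With the minus sign the phase has no critical point in $\rho$. With the plus sign we use $(\xi,\lambda)$ as variables. The phase is then $\xi r-t\xi^2+t\lambda-\lambda^\gamma$, where $t=v/\bar n$. It has a single critical point, which is nondegenerate:
\[
\xi_n=r/(2t),\qquad\lambda_n=(t/\gamma)^{1/(\gamma-1)}.
\]
The critical value is
\[
\phi_n=\bar n\,\frac{r^2}{4v}+\bar n^b(\gamma-1)(\gamma/v)^b,\qquad b=\frac\gamma{1-\gamma}\notin\{0,1\}.
\]
Put $\rho_n=(\lambda_n-\xi_n^2)/\bar n$. Stationary phase gives, locally uniformly,
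\[
R^3W_{R,A}(Rx,Ru)=\Sigma_R+o(1),\qquad\Sigma_R=\sum_nc_n(x,u)e^{iR\phi_n}.
\]
The $c_n$ do not depend on $R$. They vanish if $\rho_n\le0$, and otherwise
\[
|c_n|\sim r^{-2}\bar n^{-1}\zeta(\lambda_n)|1-\psi(A\rho_n)|\,\rho_n^2\,|\Lambda_n(2\rho_n|w|^2)|,
\]
with constants independent of $A$ and $n$.

Let $\mathcal A=(\sum|c_n|^2)^{1/2}$, and integrate over the part where $\mathcal A>0$ of a compact subset of $\{r,v>0\}$. The functions $r^2/(4v)$ and $v^{-b}$ can replace $r$ and $v$ as coordinates. The points $(\bar n,\bar n^b)$ lie on a strictly convex or strictly concave graph, so the sum of two of them determines the unordered pair. By the Riemann--Lebesgue lemma,
\[
\lim_{R\to\infty}\int\frac{|\Sigma_R|^2}{\mathcal A}=\int\mathcal A,\qquad
\lim_{R\to\infty}\int\frac{|\Sigma_R|^4}{\mathcal A^3}\le2\int\mathcal A .
\]
H\"older's inequality then gives $\liminf\int|\Sigma_R|\ge2^{-1/2}\int\mathcal A$. Consequently
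\begin{equation}\label{liminf}
\liminf_{R\to\infty}R^{-3}\|W_R\|_1\gtrsim\int_{r,v>0}\mathcal A\,dx\,du,
\end{equation}
uniformly in $A$.

Restrict to $\gamma/2\le r\le\gamma$ and $C\le v\le A/C$, with $C$ a large constant. There are $\sim v$ indices $n$ for which $v/\bar n$ lies in a small fixed neighbourhood of $\gamma$. For these, $\zeta(\lambda_n)\sim1$, $\rho_n\sim1/v$ and $\psi(A\rho_n)=0$. Since $\|\Lambda_n\|_{L^1(0,\infty)}\sim n^{1/2}$ for large $n$ \cite[Lemma 1.5.4]{T}, they satisfy
\[
\int|c_n|\,dw\gtrsim v^{-3}\cdot v\cdot v^{1/2}=v^{-3/2}.
\]
Minkowski's inequality gives $\int\mathcal A\,dw\gtrsim v^{-1}$. As $du=r^2\,dv\,dw$, the right side of \eqref{liminf} is $\gtrsim\log(A/C^2)$. Letting $A\to\infty$ proves Theorem \ref{counter}. \qed

\end{document}
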